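\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{De}{\sc Definition}[section]
\newtheorem{Ex}{\sl Example}[section]
\newtheorem{Rem}{\sl Remark}[section]
\newtheorem{Sa}{\sc Proposition}[section]
\newtheorem{Le}[Sa]{\sc Lemma}
\newtheorem{Th}[Sa]{\sc Theorem}
\newcommand{\Sec}[1]{\refstepcounter{section}\begin{center}\Large\thesection. #1\end{center}}
\newcommand{\Sub}[1]{\refstepcounter{subsection}\begin{flushleft}\thesubsection\ \it #1\end{flushleft}}
\newcommand{\Pf}{{\it Proof.} }
\newcommand{\qed}{\ $\bullet$\medskip}

\begin{document}

\begin{center}
{\sf\Large A Quantum Gordan Theorem and the\\ Coefficient Algebras of Higher Forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, in all large degrees, the algebra generated by the coefficients of a quantised binary $n$-form with real zeros. If $q$ is not a root of unity, the polynomials of degree $k\geq n^3$ in the coefficients exhaust all polynomials of degree $k$ in each zero, symmetric or not. The same holds for products of linear forms in any number of variables, and there is a version for every semisimple Lie algebra. We deduce Gordan's finiteness theorem for all systems of forms with real zeros and show that it fails for arbitrary quantised forms. We also obtain discriminants of all orders, a discriminant of degree six for the quartic, and a quantum Foulkes--Howe theorem.
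\end{abstract}

\Sec{INTRODUCTION}

In this article we prove a quantum version of the finiteness theorem of Gordan \cite{Go}. Leitenberger \cite{Le} quantised the invariant theory of binary forms by placing the homogeneous coordinates $x_j,y_j$ of the zeros in a braided algebra. His basic example is the form with real zeros
\[ f=(01)(02)\cdots(0n). \]
He showed that its invariants are finitely generated for $n\leq3$, and that the universal invariants, whose variables obey no relations, are not finitely generated even for $n=1$. Finiteness for higher $n$ remained open, and so did the existence of a discriminant of degree six for the quartic.

Fundamental theorems and finiteness theorems have since been proved for several algebras with an action of a quantum group (cf.\ \cite{DL,LZZ,BFR}). Those algebras come with quadratic commutation relations. The coefficients of $f$ behave differently: we shall see that they satisfy no relation of degree $k$ at all once $n\geq k^3$.

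We describe the coefficient algebra from the side of the zeros instead. Let $C$ be the span of the coefficients of $f$, and let $S_k$ be the space of polynomials of degree $k$ in each pair $x_j,y_j$. For $q=1$ the space $C^k$ is the symmetric part of $S_k$, of dimension $\binom{n+k}{n}$. Our main result, Theorem \ref{main}, states that
\[ C^k=S_k,\qquad \dim C^k=(k+1)^n\qquad\mbox{for } k\geq n^3, \]
whenever $q$ is not a root of unity. If $q$ is not an algebraic unit, $k\geq3n^2$ suffices. Thus no condition of symmetry survives the quantisation. The same bounds give $C^k=S_k$ for products of linear forms in any number of variables. We prove the theorem for an arbitrary semisimple Lie algebra, where $C$ is the Cartan component of a tensor product.

It follows that every finite system of forms with real zeros has finitely generated invariants and covariants. For a single form we list all of them in large degree and bound the degrees of the generators. Some hypothesis on the form is necessary, since we construct a linear form in the sense of \cite{Le} whose invariants are not finitely generated.

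Furthermore we obtain discriminants for all $n$, and we answer the question about the quartic affirmatively for all but finitely many $q$.

The closest classical results concern the Foulkes--Howe map $S^k(S^nV)\to S^n(S^kV)$. Brion \cite{Br} showed that it is surjective for large $k$, and the bound $k\geq n(n-1)$, independent of $\dim V$, was obtained in \cite{OA}. Our induction on $n$ has the pattern of Steps 2--4 of \cite{OA}, which is related to the propagation theorem of McKay (cf.\ \cite{Mc,Ik}). The starting point in \cite{OA} is the factorisation of a binary form. We replace it by the arguments of Section \ref{words}, which are false for $q=1$ and which account for the larger image. As a last application we find the rank of an incidence matrix of flags over a finite field.

We do not treat roots of unity, and we do not claim that our degree bounds are sharp.

\Sec{PRELIMINARIES}

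In this section we fix the algebras and recall the notion of a form.

Let $q\in\mathbb C^*$ be not a root of unity, and fix a logarithm of $q$. Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$. Short roots have square length $2$. The algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$. All modules are sums of finite-dimensional modules of type one, so $K_ia=q^{(\alpha_i,|a|)}a$ for a vector $a$ of weight $|a|$. They are completely reducible, and the simple modules $V_\lambda$ have the classical characters (cf.\ \cite{Ja,KS}). On products and tensor products we have
\begin{equation}\label{cop}
E_i(ab)=E_i(a)K_i(b)+aE_i(b),\qquad F_i(ab)=F_i(a)b+K_i^{-1}(a)F_i(b).
\end{equation}
We write $a\doteq b$ if $a$ is a nonzero scalar multiple of $b$. A product of subspaces means the span of the products.

Choose highest weight vectors $y_\lambda\in V_\lambda$. The sum $R=\bigoplus V_\lambda$ is a module algebra, whose multiplication $\nabla$ is determined by $y_\lambda y_\mu=y_{\lambda+\mu}$. Let $\sigma$ be the usual braiding, multiplied on $V_\lambda\otimes V_\mu$ by $q^{-(\lambda,\mu)}$. For weight vectors $a\in V_\lambda$, $b\in V_\mu$ it has the shape
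\begin{equation}\label{br}
\sigma(a\otimes b)=q^{(|a|,|b|)-(\lambda,\mu)}\,b\otimes a+\sum b'\otimes a',
\qquad |a'|>|a|,\quad |b'|<|b|.
\end{equation}
Since $\sigma(y_\lambda\otimes y_\mu)=y_\mu\otimes y_\lambda$, we have $\nabla\sigma=\nabla$.

Let $H_r=R^{\otimes r}$ be the braided tensor power (cf.\ \cite{Ma}; for a recent study see \cite{IO}). An element of a later factor is moved to the right of an element of an earlier factor by means of $\sigma$.

\begin{De}\rm
For dominant weights $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$ let
\[ H[\boldsymbol\lambda]=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_r}\subset H_r. \]
Its elements are called {\it multihomogeneous}. Its {\it Cartan component} is the submodule generated by $y_{\lambda_1}\otimes\cdots\otimes y_{\lambda_r}$.
\end{De}

Since $\sigma$ is invertible, we have $H[\boldsymbol\lambda]H[\boldsymbol\mu]=H[\boldsymbol\lambda+\boldsymbol\mu]$.

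\begin{Le}\label{merge}
The multiplication of two adjacent tensor factors is a surjective homomorphism $H_r\to H_{r-1}$ of module algebras. It maps Cartan components onto Cartan components.
\end{Le}

\Pf For $r=2$ multiplicativity follows from $\nabla\sigma=\nabla$. The map is compatible with the other factors because the braiding is natural. It preserves the products of highest weight vectors.\qed

\begin{Le}\label{noeth}
The algebra $H_r$ is noetherian.
\end{Le}

\Pf By \cite[Proposition I.8.17]{BG}, an algebra with generators $u_1,\dots,u_N$ is noetherian if for all $j<i$ there is $q_{ij}\neq0$ such that $u_iu_j-q_{ij}u_ju_i$ is a linear combination of products $u_su_t$ and $u_tu_s$ with $s<j$. Take weight bases of the fundamental modules in all factors. Order them by factor, then by module, then by increasing weight. The condition follows from (\ref{br}) and $\nabla\sigma=\nabla$.\qed

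\begin{Ex}\rm
Let $\mathfrak g=sl_2$. Then $H_r$ has generators $x_j,y_j$ with $Fy_j=x_j$ and $x_jy_j=qy_jx_j$. For $i<j$ we have
\begin{equation}\label{rel}
\begin{array}{ll}
x_jx_i=x_ix_j,\qquad & y_jx_i=q^{-1}x_iy_j,\\
y_jy_i=y_iy_j, & x_jy_i=q^{-1}y_ix_j+(1-q^{-2})x_iy_j.
\end{array}
\end{equation}
The brackets $(ij)=q^{-1/2}x_iy_j-q^{1/2}y_ix_j$ are invariant.

In \cite{Le} the right sides of (\ref{rel}) carry an additional factor $q^2$. This changes a product of multihomogeneous elements by a nonzero scalar which depends only on their degrees. Products of multihomogeneous subspaces are therefore the same for both normalisations, and the proof of Lemma \ref{noeth} applies to both. In Example \ref{quad} and Section \ref{counter} we use the normalisation of \cite{Le}.
\end{Ex}

For binary forms we add a factor with the index $0$ in front of the others.

\begin{De}\rm (cf.\ \cite{Le})
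An {\it $n$-form} is a nonzero invariant element
\[ f=\sum_{i=0}^n\genfrac[]{0pt}{}{n}{i}x_0^{n-i}y_0^iA_i,\qquad A_i\in H_r, \]
written with $q$-binomial coefficients. Its {\it invariants} are the invariant elements of the algebra generated by the $A_i$. Its {\it covariants} are those of the algebra generated by the $A_i$ and $x_0,y_0$. Their {\it degree} is the degree in the $A_i$. {\it Universal invariants} are the invariant elements of the free algebra on $A_0,\dots,A_n$. A form {\it with real zeros} is a form
\[ f=(01)^{b_1}(02)^{b_2}\cdots(0r)^{b_r},\qquad n=b_1+\cdots+b_r. \]
\end{De}

The coefficients of the last form span a simple submodule of dimension $n+1$ in $V_{b_1\omega}\otimes\cdots\otimes V_{b_r\omega}$, that is, the Cartan component. In the same way, for $\mathfrak g=sl_N$, the Cartan component of $V_{\omega_1}^{\otimes n}$ is the span of the coefficients of a product of $n$ linear forms in $N$ variables.

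\Sec{THE COEFFICIENT ALGEBRA}

Let $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)$ consist of fundamental weights. Let $y_j$ be the vector $y_{\lambda_j}$ in the $j$-th factor. By (\ref{br}) the $y_j$ commute. We put
\[ Y=y_1\cdots y_n,\qquad S_k=H[k\boldsymbol\lambda],\qquad C_k=U\cdot Y^k,\qquad C=C_1. \]
Thus $C_k\subset C^k\subset S_k$. The same objects for the first $n-1$ factors are denoted by $Y',S_k',C_k',C'$. Let $P$ be the module $V_{\lambda_n}$ in the last factor. Then $P^e$ is the module $V_{e\lambda_n}$ in that factor.

Let $I$ be the set of those $i$ for which $\omega_i$ occurs among the $\lambda_j$. The {\it depth} of a vector of weight $\mu-\sum d_i\alpha_i$ in $V_\mu$ is $\sum_{i\in I}d_i$. Let $p$ be the largest depth in the modules $V_{\lambda_j}$. For products of linear forms we have $p=1$.

\Sub{Splitting off a factor}

We use the following form of a lemma of \cite{PRV}. Let $M$ be a finite-dimensional module and $\mu=\sum\mu_l\omega_l$. A vector of $V_\mu\otimes M$, or of $M\otimes V_\mu$, which is killed by all $E_l$ is determined by its coefficient $a\in M$ at $y_\mu$. The coefficients which occur are exactly the solutions of
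\begin{equation}\label{prv}
E_l^{\mu_l+1}a=0\qquad\mbox{for all } l.
\end{equation}
The classical proof applies. Such vectors of a given weight are the $U^+$-homomorphisms from a twist of $V_\mu^*$ to $M$, and this twist is isomorphic to $U^+/\sum U^+E_l^{\mu_l+1}$ (cf.\ \cite[Chapter 5]{Ja}).

\begin{Le}\label{surj}
Let $\omega=\omega_i$, $s\geq1$, and let $\nu$ be dominant. Suppose that $d_i\leq e$ for every weight $\nu-\sum d_l\alpha_l$ of $V_\nu$. Then the composition
\[ V_{e\omega}\otimes V_{s\omega+\nu}\longrightarrow V_{e\omega}\otimes V_{s\omega}\otimes V_\nu
\longrightarrow V_{(e+s)\omega}\otimes V_\nu \]
is surjective. The same holds with the tensor factors in the opposite order.
\end{Le}

\Pf For $a\in V_{s\omega+\nu}\subset V_{s\omega}\otimes V_\nu$ let $\phi(a)\in V_\nu$ be its coefficient at $y_{s\omega}$. By (\ref{cop}), $\phi$ commutes with each $F_l$ up to a nonzero scalar, so it is surjective. For $l\neq i$ it commutes with $E_l,F_l,K_l$, because $s\omega-\alpha_l$ is not a weight of $V_{s\omega}$.

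Let $z'$ be a highest weight vector of the target, with coefficient $a'\in V_\nu$. By (\ref{prv}) we have $E_la'=0$ for $l\neq i$. By complete reducibility for the subalgebra belonging to these $l$, there is a vector $a$ of weight $s\omega+|a'|$ with $\phi(a)=a'$ and $E_la=0$ for $l\neq i$. Moreover $E_i^{e+1}a=0$, since this vector has a weight which is not below $s\omega+\nu$. By (\ref{prv}), $a$ is the coefficient of a highest weight vector $z$ of the source. The image of $z$ has the coefficient $a'$, so it equals $z'$. The proof for the opposite order is the same.\qed

\begin{Sa}\label{slide}
(i) If $e\geq p(n-1)$, then $P^eC^k=P^{e+k}C'^{\,k}$ for all $k\geq 0$.

\noindent (ii) If $k\geq p(n-1)m$, then $C_mS_k=S_{m+k}$.
\end{Sa}

\Pf Because the braiding is natural and invertible, $P^eW=WP^e$ for every multihomogeneous submodule $W\subset H_{n-1}$. Multiplication maps the Cartan components of $P^s\otimes C_s'$ and $C_s'\otimes P^s$ onto $C_s$. The depths in $C'_s$ are at most $p(n-1)s$. Hence Lemma \ref{surj} gives
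\[ P^eC_s=P^{e+s}C_s'=C_sP^e\qquad\mbox{for } e\geq p(n-1)s. \]
Now (i) follows by induction on $k$ from
\[ P^{e+k}C'^{\,k}C=C'^{\,k}P^{e+k}C=C'^{\,k}P^{e+k+1}C', \]
and (ii) follows by induction on $n$ from
\[ C_mS_k=C_mP^kS_k'=P^{m+k}C_m'S_k'.\qquad\bullet \]

\Sub{The zeros in terms of the coefficients}\label{words}

Fix $i\in I$. We put $F=F_i$, $q_i=q^{(\omega_i,\alpha_i)}$, $t=q_i^{-2}$ and $(a)_t=1+t+\cdots+t^{a-1}$. Suppose first that all $\lambda_j$ equal $\omega_i$, and let $x_j=Fy_j$. Then $Fx_j=0$, and by (\ref{br})
\[ y_lx_j=q_i^{-1}x_jy_l\qquad\mbox{for } j\leq l. \]
It follows that $F(x_j^by_j^{r-b})=q_i^b\,(r-b)_t\,x_j^{b+1}y_j^{r-b-1}$. For $b=(b_1,\dots,b_n)$ with $0\leq b_j\leq r$ we define
\[ \langle b\rangle_r=q_i^{\psi}\,x_1^{b_1}y_1^{r-b_1}\cdots x_n^{b_n}y_n^{r-b_n},\qquad
\psi=\sum_j\Big(\tbinom{b_j}{2}-r(n+1-j)b_j\Big). \]
Let $\epsilon_j$ be the $j$-th unit vector. The preceding formulas and (\ref{cop}) give
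\begin{equation}\label{YF}
Y\langle b\rangle_r=\langle b\rangle_{r+1},\qquad
F\langle b\rangle_r=q_i^{rn}\sum_{j=1}^n t^{\sum_{l<j}(r-b_l)}\,(r-b_j)_t\,\langle b+\epsilon_j\rangle_r.
\end{equation}

In general, a vector $y_l$ with $\lambda_l\neq\omega_i$ is killed by $F$, is fixed by $K_i$, and commutes with the $x_j,y_j$ for $j<l$. We may therefore insert $y_l^r$ at its place in $\langle b\rangle_r$. Then (\ref{YF}) remains true, provided that we count only the positions with $\lambda_j=\omega_i$.

\begin{Le}\label{vand}
For $i\in I$, the space $C^n$ contains every element of $S_n$ of weight $|Y^n|-\alpha_i$.
\end{Le}

\Pf This weight space has the basis $\langle\epsilon_j\rangle_n$. By (\ref{YF}) the space $C^n$ contains
\[ Y^{n-r}F(Y^r)\doteq\sum_jt^{(j-1)r}\langle\epsilon_j\rangle_n,\qquad r=1,\dots,n. \]
The numbers $t^{j-1}$ are distinct and nonzero. The assertion follows from Vandermonde's determinant.\qed

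For the binary form $(01)\cdots(0n)$ we have $A_0\doteq Y$. Its zeros are the elements $v_j=q^{1/2}x_jy_j^{-1}$ of the quotient division ring (cf.\ \cite{Le}), and $Y^nv_j\doteq\langle\epsilon_j\rangle_n$. Thus {\it each zero is $A_0^{-n}$ times a polynomial of degree $n$ in the coefficients.}

\begin{Ex}\label{quad}\rm
The quadratic form $q(01)(02)$ of \cite{Le} has $A_0=qy_1y_2$ and $(q+q^{-1})A_1=-q^2x_1y_2-qy_1x_2$. Its first zero is given by
\[ A_0A_1-A_1A_0=q^{3/2}(q^2-1)\,A_0^2\,v_1. \]
\end{Ex}

The next lemma is needed only for the quadratic bound.

\begin{Le}\label{trop}
Let all $\lambda_j$ equal $\omega_i$ and let $q$ be not an algebraic unit. If $d\geq1$ and $k\geq n+2(d-1)$, then $C^k$ contains all $\langle b\rangle_k$ with $b_1+\cdots+b_n=d$.
\end{Le}

\Pf Let $\Gamma$ be the set of sequences $1\leq\gamma_1\leq\cdots\leq\gamma_d\leq n$. For $\gamma\in\Gamma$ we put $r_s=\gamma_s+2(s-1)$. Then $s\leq r_s\leq k$ and $r_{s+1}-r_s\geq2$. Consider
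\[ w_\gamma=Y^{k-r_d}F\big(Y^{r_d-r_{d-1}}F(\cdots Y^{r_2-r_1}F(Y^{r_1})\cdots)\big)\in C^k. \]
By (\ref{YF}) we have $w_\gamma\doteq\sum_{\beta\in\Gamma}M_{\gamma\beta}(t)\,\langle\epsilon_{\beta_1}+\cdots+\epsilon_{\beta_d}\rangle_k$ with
\[ M_{\gamma\beta}(t)=\sum_{j}\ \prod_{s=1}^d t^{(j_s-1)r_s-\#\{u<s:\,j_u<j_s\}}\ \big(r_s-\#\{u<s:\,j_u=j_s\}\big)_t, \]
where $j$ runs over the distinct rearrangements of $\beta$. We regard $t$ as a variable for the moment.

The highest term of the summand $j$ has coefficient $1$ and exponent
\[ \sum_sj_sr_s+\#\{(u,s):u<s,\ j_u>j_s\}-\tbinom{d+1}{2}. \]
Exchanging two neighbours $j_s>j_{s+1}$ raises the first sum by at least $2$ and lowers the second term by $1$. Hence $M_{\gamma\beta}$ is monic of degree $\sum\beta_sr_s-\binom{d+1}2$. The term of $\det M$ belonging to a permutation $\pi$ of $\Gamma$ therefore has the degree
\[ \mbox{const}+\sum_\gamma\gamma\cdot\pi(\gamma)=\mbox{const}'-\tfrac12\sum_\gamma\|\gamma-\pi(\gamma)\|^2. \]
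This is maximal only for the identity. So $\det M$ is monic.

The lowest term of the summand $j$ has coefficient $1$ and exponent
\[ \sum_s(j_s-1)r_s-\#\{(u,s):u<s,\ j_u<j_s\}. \]
By the same exchange argument this is minimal only for the decreasing arrangement. There it equals $\sum(n-\beta^*_s)r_s$, where $\beta_s^*=n+1-\beta_{d+1-s}$ defines an involution of $\Gamma$. So the lowest term of $\det M$ comes only from $\pi(\gamma)=\gamma^*$, and its coefficient is $\pm1$.

Since $\det M$ has integer coefficients, its nonzero roots are algebraic units. Hence $M(q_i^{-2})$ is invertible.\qed

Now let $n\geq2$ and $e=p(n-1)$. For $m\geq e$ we put $Y_m=Y'^{\,m}y_n^{m-e}$.

\begin{Sa}\label{abs}
We have $Y_mP^e\subset C^m$ for $m=e(1+pn)$. If $\mathfrak g=sl_N$, all $\lambda_j$ equal $\omega_1$, and $q$ is not an algebraic unit, this holds for $m=3n-4$.
\end{Sa}

\Pf Suppose that $z\in P^e$ and $Y_mz\in C^m$ for some $m\geq e$. If $i\notin I$, then $F_iY_m=0$ and $K_iY_m=Y_m$, so
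\begin{equation}\label{free}
Y_mF_i(z)=F_i(Y_mz)\in C^m.
\end{equation}

Let $i\in I$. We claim that $Y^nF_i(Y_m)=wY_m$ for some $w\in S_n$ of weight $|Y^n|-\alpha_i$. Indeed, the weight spaces in which $w$ and $Y^nF_i(Y_m)$ have to lie both have bases of monomials with a single letter $x_j$, indexed by the positions $j$ with $\lambda_j=\omega_i$. By (\ref{br}), right multiplication by any $y_l$ is triangular with nonzero diagonal in such bases. So right multiplication by $Y_m$ is a bijection between the two spaces.

By Lemma \ref{vand} we have $w\in C^n$. By (\ref{cop}) it follows that
\begin{equation}\label{cost}
Y_{m+n}F_i(z)\doteq Y^nF_i(Y_mz)-w\,Y_mz\in C^{m+n}.
\end{equation}

We start with $z=y_n^e$ and $m=e$, where $Y_ez=Y^e$. The space $P^e$ is spanned by vectors $F_{i_1}\cdots F_{i_s}y_n^e$ with at most $pe$ indices in $I$. We may also increase $m$ at will, by left multiplication with $Y$. So (\ref{free}) and (\ref{cost}) give the first assertion.

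In the second case $e=n-1$. By Lemma \ref{trop} we have $Y_mx_n^dy_n^{e-d}\in C^m$ for $0\leq d\leq e$ and $m=3n-4$. By the branching rule for symmetric powers, the vectors $x_n^dy_n^{e-d}$ generate $P^e$ under $F_2,\dots,F_{N-1}$. Now apply (\ref{free}).\qed

\Sub{The main Theorem}

We now admit arbitrary dominant weights $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$, not all zero. Write $\lambda_1+\cdots+\lambda_r$ as a sum of $n$ fundamental weights, and let $p$ be the number attached to these $n$ weights above.

\begin{Th}\label{main}
Let $q$ be not a root of unity and let $C$ be the Cartan component of $H[\boldsymbol\lambda]$.

\noindent (i) We have $C^k=H[k\boldsymbol\lambda]$ for all $k\geq(pn)^3$.

\noindent (ii) Let $\mathfrak g=sl_N$ and let all $\lambda_j$ be multiples of $\omega_1$. Then $C^k=H[k\boldsymbol\lambda]$ for $k\geq n^3$. If $q$ is not an algebraic unit, this holds for $k\geq3n^2$.
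\end{Th}

\Pf By Lemma \ref{merge} we may assume that all $\lambda_j$ are fundamental, so that $r=n$. We use induction on $n$. For $n=1$ we have $C=S_1$, and there is nothing to prove.

Let $n\geq2$ and take $e,m$ from Proposition \ref{abs}. Suppose that $l=k-m$ satisfies
\begin{equation}\label{need}
C'^{\,l}=S_l',\qquad l\geq p(n-1)m.
\end{equation}
By Propositions \ref{abs} and \ref{slide} (i),
\[ C^k\supset Y_mP^eC^l=Y_mP^{e+l}S_l'\supset Y_my_n^eP^lS_l'=Y^mS_l. \]
The set of all $a\in S_m$ with $aS_l\subset C^k$ is a submodule, by (\ref{cop}) and because $S_l$ and $C^k$ are modules. It contains $Y^m$ and hence $C_m$. By Proposition \ref{slide} (ii) we obtain $C^k\supset C_mS_l=S_k$.

It remains to check (\ref{need}). In (i) we have $m\leq p^2(n^2-1)$, so $l\geq p^3(n^3-n^2+1)$. This exceeds both $p^3(n-1)^3$ and $p(n-1)m$. In (ii) we have $p=1$, which gives the first statement. For the second we take $m=3n-4$. Then $l\geq3n^2-3n+4$, which exceeds both $3(n-1)^2$ and $(n-1)m$. In each case (\ref{need}) follows from the induction hypothesis.\qed

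In the following we put $T(n)=n^3$ if $q$ is an algebraic unit, and $T(n)=\min(n^3,3n^2)$ otherwise.

\begin{Rem}\rm
For $n$ different linear factors the bound cannot be lowered below $n$. The space of weight $|Y^k|-\alpha_1$ has dimension $n$ in $S_k$, but dimension at most $k$ in $C^k$. We do not know whether $k\geq n$ suffices for transcendental $q$.
\end{Rem}

\begin{Rem}\rm
A submodule $W\subset H[\boldsymbol\lambda]$ which does not contain $C$ misses the highest weight, and so do its powers. Therefore $W^k=H[k\boldsymbol\lambda]$ for large $k$ if and only if $W\supset C$.
\end{Rem}

\Sec{FINITENESS THEOREMS}

\Sub{Systems of forms}

\begin{Th}\label{gordan}
Let $A\subset H_r$ be generated by finitely many Cartan components. Then $A$ is noetherian, and its algebra of invariants $A^U$ is noetherian and finitely generated.

In particular, for every finite system of binary forms with real zeros, the simultaneous invariants and the simultaneous covariants are finitely generated. The forms may have multiple or common zeros.
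\end{Th}

\Pf Let the components have the degrees $\boldsymbol\lambda^1,\dots,\boldsymbol\lambda^s$, and let $M$ be the monoid which these generate. By Theorem \ref{main} there is $T\geq1$ such that
\[ B:=\sum_{\boldsymbol\mu\in M}H[T\boldsymbol\mu]\ \subset\ A\ \subset\ \tilde A:=\sum_{\boldsymbol\mu\in M}H[\boldsymbol\mu]. \]
Adjoin to $H_r$ central variables $z_a$ of degree $-T\boldsymbol\lambda^a$. By Lemma \ref{noeth} the resulting algebra is noetherian, and hence so is its part of degree zero. The substitution $z_a=1$ maps this part onto $B$. So $B$ is noetherian.

As a left or right $B$-module, $\tilde A$ is generated by the finite-dimensional spaces $H[\sum k_a\boldsymbol\lambda^a]$ with $0\leq k_a<T$. Hence $A$ is a noetherian $B$-module on both sides, and so a noetherian ring.

The rest is Hilbert's argument (cf.\ \cite{DL,BFR}). The equivariant projection $A\to A^U$ is a map of $A^U$-bimodules. Hence $JA\cap A^U=J$ for every right ideal $J\subset A^U$, and similarly on the left. So $A^U$ is noetherian. It is connected graded, and homogeneous generators of its augmentation ideal generate it as an algebra.

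For covariants we add the index $0$ and the Cartan component spanned by $x_0,y_0$.\qed

\Sub{The invariants of one binary form}

\begin{Th}\label{one}
Let $f=(01)^{b_1}\cdots(0r)^{b_r}$ be an $n$-form.

\noindent (i) For $k\geq T(n)$ the covariants of degree $k$ are all linear combinations of products of brackets in which each index $j\geq1$ occurs $kb_j$ times. The number of linearly independent invariants of degree $k$ is the coefficient of $z^{kn/2}$ in
\[ (1-z)\prod_{j=1}^r(1+z+\cdots+z^{kb_j}). \]

\noindent (ii) The algebras of invariants and of covariants of $f$ are generated in degrees at most $2T(n)$.
\end{Th}

\Pf (i) We order the monomials $\prod_{j=0}^rx_j^{c_j}y_j^{d_j}$ of a given multidegree lexicographically by $(c_r,\dots,c_0)$. By (\ref{rel}) leading exponents are added under multiplication. For $i<j$ the leading monomial of $(ij)$ is $y_ix_j$. By matching each letter $y$ with a later letter $x$, we see that every exponent with
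\[ \sum c_j=\sum d_j,\qquad d_j+\cdots+d_r\leq c_{j+1}+\cdots+c_r\quad\mbox{for all }j \]
is the leading exponent of a product of brackets. By the Clebsch--Gordan rule, applied from right to left, the number of these exponents in a given multidegree is the dimension of the space of invariant elements. So the products of brackets span this space, and there are no other leading exponents. Now (i) follows from Theorem \ref{main} and the character formula.

(ii) Let $L_k$ be the space of all invariant elements of degree $kb_j$ in the index $j$ for $j\geq1$. Put $s_j=d_j+\cdots+d_r$. The leading exponents of $L_k$ have $c_0=0$ and $d_0=kn-2s_1$. They correspond to the integer solutions of
\[ s_{r+1}=0,\qquad 0\leq s_j-s_{j+1}\leq kb_j,\qquad s_j+s_{j+1}\leq k(b_{j+1}+\cdots+b_r) \]
for $1\leq j\leq r$. For $k\geq2$ consider
\[ \phi(s)=\lfloor s/k\rfloor+\lceil s/k\rceil,\qquad \phi'(s)=s-\phi(s). \]
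Both functions are odd and nondecreasing on $\mathbb Z$. They increase by $2$ and by $k-2$, respectively, when $s$ increases by $k$. Hence they turn a solution for $k$ into solutions for $2$ and $k-2$, and they preserve the condition $d_0=0$.

Comparing leading terms, we get $L_k=L_2L_{k-2}$, and the same for the parts without the index $0$. (Classically this generation in degrees one and two goes back to Kempe, cf.\ \cite{HMSV}.) For $k>2T(n)$ let $a$ be the even number among $T(n)$ and $T(n)+1$. Then $L_k=L_aL_{k-a}$, and by (i) both factors consist of covariants of $f$. The same holds for invariants.\qed

\Sub{A linear form without a finite system}\label{counter}

In this section we use the normalisation of \cite{Le}. Put $Q=q^2$ and
\[ \theta=(34),\qquad\zeta=(56),\qquad u=(45),\qquad v=(36). \]
By \cite[Proposition 3.2]{Le} we have
\begin{equation}\label{uv}
\begin{array}{lll}
uv=vu,\qquad & u\theta=Q^2\theta u,\qquad & v\theta=Q\theta v,\\
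\zeta\theta=Q^3\theta\zeta,\qquad & \zeta u=Q^2u\zeta, & \zeta v=Qv\zeta.
\end{array}
\end{equation}

\begin{Th}
The algebra of invariants of the linear form
\[ f=(01)\,\theta\,(u-v)(Qu-v)^2+(02)\,\zeta\,v^3 \]
is not finitely generated.
\end{Th}

\Pf Write $f=(01)a+(02)b$. Up to scalars the coefficients are
\[ \xi=x_1a+x_2b,\qquad\eta=y_1a+y_2b. \]
By complete reducibility every invariant of $f$ is the value of a universal invariant. The invariants in the tensor powers of the two-dimensional module are spanned by the noncrossing matchings. Therefore there are no invariants of odd degree, and those of positive degree are spanned by products of elements
\[ \Phi(z)=\xi z\eta-q\,\eta z\xi, \]
where $z$ is a homogeneous invariant of $f$.

By \cite[Lemma 3.1]{Le}, each of $\theta,\zeta,u,v$ moves to the right of $x_1,y_1,x_2,y_2$ with the factor $q^3$. The bracket $(12)$ moves to the right of $x_1,y_1$ with the factor $q$, and of $x_2,y_2$ with the factor $q^{-1}$. Moreover $(11)=(22)=0$ and $(21)=-(12)$. For a homogeneous polynomial $c$ in $\theta,\zeta,u,v$ it follows that
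\[ \Phi\big((12)^kc\big)=(12)^{k+1}(\kappa\,acb+\kappa'\,bca)\qquad\mbox{with }\kappa,\kappa'\neq0. \]

Let $\delta=(12)\theta\zeta$. By (\ref{uv}) and induction, every invariant of degree $2k$ equals $\delta^kh(u,v)$ with a unique homogeneous polynomial $h$ of degree $6k$. We represent it by $h(w)=h(w,1)$. Up to nonzero scalars, products of invariants correspond to products of polynomials. With $g(w)=(w-1)(Qw-1)^2$, the relations (\ref{uv}) give
\begin{equation}\label{Phi}
(\Phi h)(w)=\kappa_k\,g(w/Q)\,h(w/Q)+\kappa_k'\,g(w)\,h(Qw),\qquad\kappa_k,\kappa_k'\neq0.
\end{equation}
At $w=1$ the polynomial $g(w)$ has a simple zero and $g(w/Q)$ has a double zero. So every invariant of positive degree vanishes at $w=1$, and $\Phi(1)\neq0$.

Assume that the algebra is finitely generated. Then there is $k_0$ such that all invariants $h$ of degree at least $k_0$ have a multiple zero at $w=1$. Applying this to $\Phi h$, we get $h(Q)=0$ from (\ref{Phi}). Suppose that all these invariants vanish at $Q^{j-1}$ and $Q^j$ for some $j\geq1$. Since $g(Q^j)\neq0$, formula (\ref{Phi}) at $w=Q^j$ shows that they vanish at $Q^{j+1}$. So they have infinitely many zeros and vanish identically. This is impossible, since the powers of $\Phi(1)$ are nonzero.\qed

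\Sec{APPLICATIONS}

\Sub{Discriminants}

Following \cite{Le}, we ask for universal invariants which vanish on all forms with real zeros having a multiple zero, but not on $f=(01)\cdots(0n)$. We call them {\it discriminants}.

\begin{Sa}
Let $n\geq2$ and $e(n-1)\geq T(n)$. There is a discriminant of degree $e(n-1)$ whose value on $f$ is $\prod_{i<j}(ij)^e$, with any prescribed order of the factors.
\end{Sa}

\Pf By Theorem \ref{one} the product is an invariant of $f$. By complete reducibility it is the value of a universal invariant of the same degree. A form with a multiple zero is the image of $f$ under a composition of homomorphisms of Lemma \ref{merge}, and this composition kills some bracket $(j,j+1)$.\qed

The exponent $e$ may be odd. For $n=3$ the possibility of expressing the root of the discriminant by the coefficients was observed in \cite{Le}.

\Sub{Quartic forms}

Let ${\cal I}_1,{\cal I}_2$ be the universal invariants of degrees two and three of the quartic. The last remark of \cite{Le} shows that ${\cal I}_1^3$ and ${\cal I}_2^2$ cannot be combined to a discriminant. Let $\cal G$ be the third transvectant of the quartic with itself, given by the three-dimensional submodule of $V_{4\omega}\otimes V_{4\omega}$. It is a quadratic form, whose coefficients vanish for commuting variables at $q=1$. Its invariant of degree two is a universal invariant $\cal J$ of degree four of the quartic.

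We regard $q^{1/2}$ as a variable, and normalise these expressions so that they specialise to the classical tensors at $q^{1/2}=1$.

\begin{Th}
For all but finitely many $q$ the quartic has a discriminant of degree six of the form
\[ {\cal D}={\cal I}_2^2+a\,{\cal I}_1^3+b\,{\cal I}_1{\cal J}. \]
For $q\to1$ its value on $f=(01)(02)(03)(04)$ tends to a nonzero multiple of the classical discriminant.
\end{Th}

\Pf We first compute the value $G$ of $\cal G$ on $f$ to the first order in $q-1$. Number the tensor factors of $S_1\otimes S_1$ by $1,\dots,4,1',\dots,4'$. Let $\nabla$ be the multiplication and $\sigma$ the braiding on this space.

In $\nabla\sigma$ the strands $i$ and $j'$ cross twice if $i<j$. Replace the second of these two crossings by its inverse, for all $i<j$. Then the double crossings cancel. The crossings of $i$ with $i'$ are absorbed by the multiplication of $R$, so we obtain $\nabla$. On two strands the braiding has the eigenvalues $1$ and $-q^{-2}$. It therefore differs from its inverse by $2(q-1)(1-\tau)+O((q-1)^2)$, where $\tau$ is the flip. Hence
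\[ \nabla\sigma-\nabla=2(q-1)\sum_{i<j}(\nabla\tau_{ij'}-\nabla)+O\big((q-1)^2\big). \]
On the three-dimensional submodule of $C\otimes C$ the map $\sigma$ is a scalar, which equals $-1$ at $q=1$. With the classical linear forms $l_j=(0j)$ we get
\[ G=-(q-1)G_1+O\big((q-1)^2\big),\qquad G_1=\sum_{i<j}\big(fl_j/l_i,\ fl_i/l_j\big)_3, \]
where $(\,,)_3$ is the classical third transvectant. It is antisymmetric. For $(l_1,\dots,l_4)=(x,y,y,x)$ we therefore find $G_1=0$. For $(x,x,y,y)$ we find $G_1=4(xy^3,x^3y)_3\doteq xy$, which has a nonzero discriminant.

The invariant elements of $S_k$ are the forms of degree $k$ in the commuting elements $Z_1=(12)(34)$ and $Z_3=(14)(23)$ (cf.\ \cite[Remark 3.1, Proposition 6.4]{Le}). For such a form let $\chi$ be the pair of its coefficients at $Z_1^k$ and $Z_3^k$. If $\chi=0$, the form is divisible by $Z_1Z_3$, so it is killed when any two adjacent indices are merged.

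Let $I_1,I_2,J$ be the values of ${\cal I}_1,{\cal I}_2,{\cal J}$ on $f$. By the computation above, $J'=J/(q-1)^2$ is regular at $q=1$, and there $\chi(J')=(0,c)$ with $c\neq0$. At $q=1$ we also have $I_1\doteq Z_1^2+Z_1Z_3+Z_3^2$. So $\chi(I_1^3)$ and $\chi(I_1J')$ are independent at $q=1$. Hence there are unique rational functions $a,b'$, both regular at $q=1$, with
\[ \chi(I_2^2+aI_1^3+b'I_1J')=0. \]
At $q=1$ the classical discriminant, a multiple of $I_2^2+a_0I_1^3$, solves this equation. So $a(1)=a_0$ and $b'(1)=0$. The assertion follows with $b=b'/(q-1)^2$.\qed

\Sub{The Foulkes--Howe map}

Let $\mathfrak g=sl_N$, $V=V_{\omega_1}$ and $S^n_qV=V_{n\omega_1}$. The multiplication $C^{\otimes k}\to S_k$ is a module map
\[ \Psi_{k,n}:\ (S_q^nV)^{\otimes k}\longrightarrow(S_q^kV)^{\otimes n}. \]
For $q=1$ it factors through the Foulkes--Howe map, which for $N=2$ is Hermite's reciprocity.

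\begin{Th}\label{FH}
For every $N$, the map $\Psi_{k,n}$ is surjective if $k\geq T(n)$ and injective if $n\geq T(k)$.
\end{Th}

\Pf The first assertion is Theorem \ref{main}. The maps $q^2\sigma$ on adjacent factors of $V^{\otimes kn}$ define an action of the Hecke algebra of the symmetric group with parameter $q^2$. They are symmetric matrices in the standard basis. Let $\pi_{k,n}$ be the idempotent of this algebra which symmetrises $k$ consecutive blocks of length $n$. It is a symmetric matrix with image $(S_q^nV)^{\otimes k}$.

Let $\sigma_w$ be the reduced positive braid of the permutation $w$ which transposes a $k\times n$ array. By the definition of the product in $H_n$,
\[ \Psi_{k,n}\doteq\pi_{n,k}\,\sigma_w\,\pi_{k,n}. \]
The transposed matrix is $\pi_{k,n}\sigma_{w^{-1}}\pi_{n,k}\doteq\Psi_{n,k}$. So the two maps have the same rank, and the second assertion follows.\qed

Thus for $n\geq T(k)$ the coefficients of $(01)\cdots(0n)$ satisfy no relation of degree $k$, and no nonzero universal invariant of degree $k$ vanishes on this form.

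\Sub{Flags over a finite field}

Black and List \cite{BL} expressed the classical map by an incidence matrix of set partitions. Its analog for subspaces is the following. Let $Q$ be a prime power, and let $X_{k,n}$ be the set of flags $U_1\subset\cdots\subset U_k=\mathbb F_Q^{kn}$ with $\dim U_i=in$. We call $(U_i)\in X_{k,n}$ and $(W_j)\in X_{n,k}$ {\it incident} if $\dim(U_i\cap W_j)=ij$ for all $i,j$.

\begin{Sa}
For $k\geq3n^2$ the incidence matrix has rank $|X_{n,k}|$ over $\mathbb Q$.
\end{Sa}

\Pf The number $q=\sqrt Q$ is not an algebraic unit. The Hecke algebra is semisimple, and for $N\geq kn$ all its simple modules occur in $V^{\otimes kn}$ (cf.\ \cite{Ji}). By Theorem \ref{FH}, the element $\pi_{n,k}\sigma_w\pi_{k,n}$ therefore maps $\pi_{k,n}M$ onto $\pi_{n,k}M$ for every module $M$ of the Hecke algebra.

Take for $M$ the functions on the complete flags of $\mathbb F_Q^{kn}$ (cf.\ \cite{Iw}). Then the two spaces consist of the functions on $X_{k,n}$ and on $X_{n,k}$. The element acts as a nonzero multiple of the matrix of the relative position given by the double coset of $w$, and this position is incidence.\qed

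\end{document}
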